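\documentclass[10pt]{amsart}
\usepackage[a4paper,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\triang}{\mathcal{T}}
\newcommand{\oneloop}{\tau_{1\text{-loop}}}
\newcommand{\Step}[1]{\par\smallskip\noindent\textbf{Step~#1}\ }

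\begin{document}

\title{On the $\tau$-invariant and the 1-loop invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their study of the meromorphic 3D-index, Hodgson, Kricker and Siejakowski
used the Hessian of the volume function on angle structures to define a number
$\tau$, and they expressed it through the 1-loop invariant of Dimofte and
Garoufalidis and the Euclidean geometry of the cusp. We give a short proof of
their theorem. We multiply the Jacobian of the gluing equations formed with a
meridian by the conjugate transpose of the one formed with a longitude,
inserting a real diagonal weight. The product has exactly one non-real entry,
and the cofactor of that entry is, up to sign, the Hessian determinant.

The argument applies to all boundary-parabolic solutions without flat
tetrahedra. It also gives the Pachner invariance of $\tau$ without trigonometry,
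and it answers a question of the same authors about the signature of the Hessian.
\end{abstract}

\maketitle
\tableofcontents

%==============================================================================
\section{Introduction}

The \emph{3D-index} of Dimofte, Gaiotto and Gukov \cite{DGG} assigns $q$-series
to suitable ideal triangulations of a 3-manifold with torus boundary.
Garoufalidis and Kashaev \cite{GK} assembled these series into a meromorphic
function which is a topological invariant. Hodgson, Kricker and Siejakowski
\cite{HKS} examined this function at $q=e^{-1/\kappa}$ as $\kappa\to\infty$.
They conjectured an asymptotic formula in which certain solutions $z$ of
Thurston's gluing equations contribute terms proportional to
\[
    \tau(z)\,e^{i\pi n(z)/4}\,\sqrt{\kappa}\;e^{i\kappa\Vol(z)}.
\]
The amplitude $\tau(z)$ and the integer $n(z)$ come from the method of
stationary phase. They are defined by the determinant and the signature of the
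Hessian of the volume function on angle structures.

A main theorem of \cite{HKS} identifies this amplitude in terms of the
\emph{1-loop invariant} $\oneloop$ of Dimofte and Garoufalidis \cite{DG}.
The purpose of this paper is to give a simpler proof of that theorem. We do not
treat the asymptotic conjecture itself, or the beta invariant which also
appears in it.

\subsection{The main theorem}
Let $\triang$ be an ideal triangulation of an oriented 3-manifold $M$ with one
torus end. All definitions are recalled in Sections
\ref{sec:prelim}--\ref{sec:oneloop}.

\begin{theorem}[{\cite[Theorem~7.2]{HKS}}]\label{thm:main}
Let $z$ be a geometric solution of the edge and completeness equations on
$\triang$, and let $\gamma$ be a peripheral curve. Fix a horospherical
cross-section of the cusp. Let $A$ be its area, and let $L(\gamma)$ be the
length of a Euclidean geodesic on it homotopic to $\gamma$. Then
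$\oneloop(z,\gamma)\neq0$ and
\[
    \tau(z)=\frac{L(\gamma)}{\sqrt{2A}}\,\bigl|\oneloop(z,\gamma)\bigr|^{-1}.
\]
\end{theorem}

\subsection{A sketch of the proof}
Suppose that $\triang$ has $N$ tetrahedra. The invariant $\tau$ involves the
determinant of a real matrix $S$ of size $N-1$, which is minus the Hessian of
the volume. The invariant $\oneloop(z,\gamma)$ involves the determinant of a
complex matrix $J_\gamma$ of size $N$, the Jacobian of $N-1$ edge equations and
of the completeness equation along $\gamma$. For a basis $\mu,\lambda$ of
peripheral curves and an explicit real diagonal matrix $R$, we show that
\begin{equation}\label{eq:product}
    J_\mu\,R\,J_\lambda^\dagger=
    \begin{pmatrix} S & * \\ * & *-2i \end{pmatrix},
\end{equation}
where $\dagger$ is the conjugate transpose and all entries marked $*$ are real.
The imaginary part of the determinant of the right-hand side is $-2\det S$.
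This expresses $\det S$ through $\det J_\mu$ and $\det J_\lambda$. The ratio of
these two determinants is the cusp shape, and Theorem~\ref{thm:main} follows.

The identity \eqref{eq:product} holds for arbitrary non-real shapes, which need
not be positively oriented or satisfy any gluing equations. Consequently the
formula for $\tau$ extends to non-geometric boundary-parabolic solutions
(Theorem~\ref{thm:parabolic}). Section~\ref{sec:consequences}, which is not
needed for Theorem~\ref{thm:main}, contains two further consequences. We show
that $n(z)$ is the sign of the imaginary part of the cusp shape, which answers
\cite[Question~5.1]{HKS} for representations that are parabolic and non-trivial
on the cusp. We also reprove the invariance of $\tau$ under Pachner moves
\cite[Theorems~1.2 and~6.3]{HKS}.

\subsection{Relation to earlier work}
The proof in \cite{HKS} interprets $S$ through the derivatives of the shearing
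displacements along the edges, and factors this derivative into two rectangular
matrices. These are made square by adjoining a special tangent vector to the
gluing variety. That vector is constructed in a separate proposition, using
Choi's local parametrisation \cite{Choi}, and the derivative of the holonomy
along it is then evaluated. The resulting factorisation already shows $J_\gamma$
next to its complex conjugate, and it is the closest precursor of
\eqref{eq:product}. The new step here is to use \emph{different} curves on the
two sides and take an imaginary part. This removes the shearing map, the special
vector and the appeal to Choi's theorem.

Our other ingredients are known. The real part of Lemma~\ref{lem:hermitian} is a
form of the cotangent formula for the Dirichlet energy of a triangle \cite{PP}.
Its imaginary part is the symplectic form of Neumann and Zagier \cite{NZ}, which
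Choi \cite{Choi} combined with the positivity of the shapes to prove smoothness
of the gluing variety. Lemma~\ref{lem:cusp} is the commutator argument of
\cite[Lemma~4.1]{NZ}, and Lemma~\ref{lem:sines} repeats two short observations
from \cite{HKS}. Both are proved below.

Recently, Ming and Wu \cite{MW} proved the conjecture of \cite{DG} that
$\oneloop$ is the adjoint Reidemeister torsion. By comparing real and complex
Jacobians, they also obtained a counterpart of Theorem~\ref{thm:main} for
geometric triangulations with any number of cusps, in which the role of $S$ is
played by the derivatives of cone angles with respect to edge lengths. Wong
\cite{Wong} found the same normalised torsion in the asymptotics of the
Kashaev--Luo--Vartanov partition function. We do not use these results.

%==============================================================================
\section{Preliminaries on shapes and angle structures}\label{sec:prelim}

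\subsection{Notations and conventions}
Throughout, $M$ is the interior of a compact, connected, oriented 3-manifold
whose boundary $\partial M$ is a torus. The ideal triangulation $\triang$ has
$N\geq2$ tetrahedra, and hence $N$ edges $E_1,\dots,E_N$. Let $Q$ be the set of
its $3N$ normal quadrilateral types, with the usual cyclic order
$\square\to\square'\to\square''$ in each tetrahedron. We choose a quad
$\square_j$ in the $j$th tetrahedron. For a function $g$ on $Q$, we write
$g_j,g_j',g_j''$ for its values on $\square_j,\square_j',\square_j''$. The
standard inner product on $\RR^Q$ is denoted by $\langle\cdot,\cdot\rangle$.

A \emph{peripheral curve} is an oriented essential simple closed curve in
$\partial M$, in normal position with respect to the induced triangulation.
Edges and peripheral curves have \emph{incidence vectors} in $\ZZ^Q$. For an edge
$E$, the number $G_E(\square)$ counts the tetrahedral edges facing $\square$
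which are identified to $E$. For a curve $\gamma$, the number
$G_\gamma(\square)$ counts the corners of type $\square$ which $\gamma$ cuts off
on its left, minus those on its right.

\subsection{The gluing equations and the cusp}
A \emph{shape assignment} is a map $z\colon Q\to\CC\setminus\{0,1\}$ with
$z(\square')=1/(1-z(\square))$ for all $\square$. It is \emph{non-flat} if none
of its values is real. For an edge or a peripheral curve $c$, put
\[
    \hol_c(z)=\prod_{\square\in Q}z(\square)^{G_c(\square)}.
\]
We call $z$ a \emph{solution} if $\hol_E(z)=1$ for every edge $E$. The equation
for $E_N$ follows from the others, because $\sum_EG_E=(2,\dots,2)$ and
$z_jz_j'z_j''=-1$.

Given a solution, we may lay out the triangles of the universal cover of
$\partial M$ in $\CC$ with the prescribed shapes. This gives a representation of
$\pi_1(\partial M)\cong\ZZ^2$ in which $\gamma$ acts by
\begin{equation}\label{eq:affine}
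    x\longmapsto\hol_\gamma(z)\,x+t_\gamma(z).
\end{equation}
Once the position of one side of one triangle is fixed, $t_\gamma$ depends
holomorphically on $z$. The solution is \emph{boundary-parabolic} if
$\hol_\gamma(z)=1$ for all $\gamma$.

A \emph{geometric solution of the edge and completeness equations} has
$\Imag z_j>0$ for all $j$, and satisfies $\langle G_E,\log z\rangle=2\pi i$ and
$\langle G_\gamma,\log z\rangle=0$ with principal logarithms. It is non-flat and
boundary-parabolic, and the layout develops a horospherical cross-section of the
cusp. For a suitable scale of the layout and any basis $\mu,\lambda$ of
$H_1(\partial M;\ZZ)$, we therefore have
\begin{equation}\label{eq:length-area}
    L(\mu)=|t_\mu|,\qquad A=\bigl|\Imag(\overline{t_\mu}\,t_\lambda)\bigr|.
\end{equation}

\subsection{Angle structures and leading-trailing deformations}
A \emph{generalised angle structure} is a vector $\beta\in\RR^Q$ with
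$\beta_j+\beta_j'+\beta_j''=\pi$ for all $j$ and $\langle G_E,\beta\rangle=2\pi$
for all $E$. It is \emph{peripherally trivial} if
$\langle G_\gamma,\beta\rangle=0$ for all $\gamma$. There is always a
peripherally trivial structure of the form $\pi f$ with $f\in\ZZ^Q$
\cite[Lemma~6.1]{Neu}, and we fix such an $f$.

For $g\in\RR^Q$, define $l_g\in\RR^Q$ by
\[
    l_g(\square)=g(\square'')-g(\square').
\]
The pairing $\langle l_g,h\rangle$ is antisymmetric in $g$ and $h$. When
$g=G_c$, we write $l_c$ for $l_g$; this is the \emph{leading-trailing
deformation} along $c$. Let $\iota$ be the intersection pairing on $\partial M$,
extended by zero whenever one of its arguments is an edge. We use the following
standard combinatorial facts, which are also used in \cite{HKS}. They go back to
Neumann and Zagier \cite[\S2]{NZ}; see also \cite[Theorem~4.1]{Neu} and
\cite[Lemmas~3.3, 4.4 and Proposition~4.6]{FG}.

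\begin{theorem}\label{thm:NZ}
For one of the two orientations of $\partial M$, the following hold.
\begin{enumerate}[(i)]
\item If each of $c,d$ is an edge or a peripheral curve, then
$\langle l_c,G_d\rangle=2\iota(c,d)$.
\item The vectors $l_{E_1},\dots,l_{E_{N-1}}$ are a basis of the space of all
$x\in\RR^Q$ such that $x_j+x_j'+x_j''=0$ for every $j$ and
$\langle G_c,x\rangle=0$ for every edge and peripheral curve $c$.
\end{enumerate}
\end{theorem}

We fix this orientation. From now on, $\mu$ and $\lambda$ are any peripheral
curves with $\iota(\mu,\lambda)=1$.

%==============================================================================
\section{\texorpdfstring{The $\tau$-invariant}{The tau-invariant}}

Let $z$ be a non-flat shape assignment, with angles
$\alpha(\square)=\Arg z(\square)$. Define a real symmetric matrix $S$ by
\[
    S_{km}=\sum_{\square\in Q}l_{E_k}(\square)\,l_{E_m}(\square)\cot\alpha(\square),
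    \qquad 1\leq k,m\leq N-1.
\]
The Lobachevsky function has second derivative $-\cot$, so $-S$ is the Hessian
of the volume in the directions $l_{E_k}$. Since $\sum_El_E=0$, the determinant
of $S$ does not depend on which edge is omitted.

\begin{definition}[\cite{HKS}]
For a generalised angle structure $\beta$, put
\[
    \tau(z,\beta)=|\det S|^{-1/2}
    \prod_{\square\in Q}|\sin\alpha(\square)|^{\beta(\square)/\pi-1/2}.
\]
If $\det S=0$, we set $\tau=\infty$ and $\tau^{-2}=0$. For a boundary-parabolic
solution, $\tau(z)$ means $\tau(z,\beta)$ with $\beta$ peripherally trivial.
\end{definition}

To rewrite this in terms of shapes, we introduce $\zeta\colon Q\to\CC$ and a
real diagonal matrix $R=\diag(r_1,\dots,r_N)$ by
\[
    \zeta_j=\frac1{z_j},\qquad \zeta_j'=\frac1{1-z_j},\qquad
    \zeta_j''=\frac1{z_j(z_j-1)},\qquad
    r_j=\frac{|z_j(1-z_j)|^2}{\Imag z_j}.
\]
The first three numbers are the derivatives of $\log z_j$, $\log z_j'$ and
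$\log z_j''$ with respect to $z_j$, and their sum is zero. For $b\in\RR^Q$ we
abbreviate $|\zeta|^b=\prod_\square|\zeta(\square)|^{b(\square)}$.

\begin{lemma}\label{lem:sines}
With $b=\beta/\pi$, we have
\begin{equation}\label{eq:tau-shapes}
    \tau(z,\beta)^{-2}=\frac{|\det S|}{|\zeta|^{2b}\,|\det R|}.
\end{equation}
If $z$ is a solution, this number is the same for all peripherally trivial
$\beta$.
\end{lemma}

\begin{proof}
For a quad $\square$ in the $j$th tetrahedron,
$\sin\alpha(\square)=|\zeta(\square)|\Imag z_j$. Since $b_j+b_j'+b_j''=1$ and
$|\zeta_j\zeta_j'\zeta_j''|=|z_j(1-z_j)|^{-2}$, the product of
$|\sin\alpha|^{2b-1}$ over these three quads is $|r_j|$ times the product of
$|\zeta|^{2b}$. This proves \eqref{eq:tau-shapes}.

By Theorem~\ref{thm:NZ}(ii), two peripherally trivial structures differ by a
combination of the $l_E$. From $|z(\square)|=|\zeta(\square')/\zeta(\square'')|$
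we get $|\zeta|^{l_E}=|\hol_E(z)|$, which is $1$ for a solution.
\end{proof}

%==============================================================================
\section{Comparison with the 1-loop invariant}\label{sec:oneloop}

For $g\in\RR^Q$, let $w(g)\in\CC^N$ be the row vector with entries
\[
    w_j(g)=g_j\zeta_j+g_j'\zeta_j'+g_j''\zeta_j''.
\]
Thus $w(G_c)$ is the gradient of $\log\hol_c$ in the variables $z_1,\dots,z_N$.
Let $J_\gamma$ be the square matrix with rows
$w(G_{E_1}),\dots,w(G_{E_{N-1}}),w(G_\gamma)$, and put $D_\gamma=\det J_\gamma$.
We use the 1-loop invariant of \cite{DG} in the symmetric form due to
Siejakowski \cite{Sie}, which is also the definition in \cite{HKS}:
\begin{equation}\label{eq:oneloop}
    \oneloop(z,\gamma)=
    \pm\frac{D_\gamma}{2\prod_{\square}\zeta(\square)^{f(\square)}}.
\end{equation}
We shall deduce Theorem~\ref{thm:main} from the following more general
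statement.

\begin{theorem}\label{thm:parabolic}
Every non-flat boundary-parabolic solution $z$ satisfies
\[
    |t_\mu|^2\,\tau(z)^{-2}
    =2\,\bigl|\Imag(\overline{t_\mu}\,t_\lambda)\bigr|\;|\oneloop(z,\mu)|^2.
\]
\end{theorem}

\subsection{The Hessian as a cofactor}
We begin with an identity which can be checked in a single tetrahedron.

\begin{lemma}\label{lem:hermitian}
For every non-flat shape assignment and all $g,h\in\RR^Q$,
\begin{equation}\label{eq:hermitian}
    w(g)\,R\,w(h)^\dagger
    =\sum_{\square\in Q}l_g(\square)\,l_h(\square)\cot\alpha(\square)
    \;-\;i\,\langle l_g,h\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are sums over the tetrahedra, so we consider one tetrahedron and drop
the index $j$. Both sides are $\RR$-bilinear, are conjugated when $g$ and $h$
are exchanged, and vanish when $g=(1,1,1)$. It therefore suffices to check the
pairs $(e,e)$, $(e',e')$ and $(e,e')$, where $e=(1,0,0)$ and $e'=(0,1,0)$. We
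have $l_e=(0,1,-1)$ and $l_{e'}=(-1,0,1)$. Writing $z=x+iy$, we also have
\[
    \cot\alpha=\frac xy,\qquad \cot\alpha'=\frac{1-x}y,\qquad
    \cot\alpha''=\frac{|z|^2-x}y.
\]
The three required identities are then
\begin{gather*}
    r|\zeta|^2=\frac{|1-z|^2}{y}=\cot\alpha'+\cot\alpha'',\qquad
    r|\zeta'|^2=\frac{|z|^2}{y}=\cot\alpha+\cot\alpha'',\\
    r\,\zeta\,\overline{\zeta'}=\frac{\bar z(1-z)}{y}=-\cot\alpha''-i.\qedhere
\end{gather*}
\end{proof}

\begin{proposition}\label{prop:cofactor}
For every non-flat shape assignment,
\begin{equation}\label{eq:cofactor}
    2\det S=\det R\cdot\Imag\bigl(\overline{D_\mu}\,D_\lambda\bigr).
\end{equation}
Hence, for every generalised angle structure $\beta=\pi b$,
\begin{equation}\label{eq:tau-area}
    \tau(z,\beta)^{-2}=
    \frac{\bigl|\Imag(\overline{D_\mu}\,D_\lambda)\bigr|}{2\,|\zeta|^{2b}}.
\end{equation}
\end{proposition}

\begin{proof}
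The entries of $J_\mu RJ_\lambda^\dagger$ are the numbers
$w(G_c)Rw(G_d)^\dagger$, where $c$ runs through $E_1,\dots,E_{N-1},\mu$ and $d$
runs through $E_1,\dots,E_{N-1},\lambda$. By Lemma~\ref{lem:hermitian} and
Theorem~\ref{thm:NZ}(i), such an entry has imaginary part $-2\iota(c,d)$, and
the block indexed by the edges is $S$. So the matrix has the form
\eqref{eq:product}. Expanding its determinant along the last row gives
\[
    D_\mu\,\overline{D_\lambda}\,\det R=(\text{a real number})-2i\det S.
\]
Taking imaginary parts yields \eqref{eq:cofactor}. Inserting this into
\eqref{eq:tau-shapes} yields \eqref{eq:tau-area}.
\end{proof}

\begin{remark}
For $b=f$, equation \eqref{eq:tau-area} says that $\tau^{-2}$ is twice the area
of the parallelogram in $\CC$ spanned by $\oneloop(z,\mu)$ and
$\oneloop(z,\lambda)$.
\end{remark}

\subsection{Proof of the main theorem}
It remains to bring in the cusp.

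\begin{lemma}\label{lem:cusp}
At a boundary-parabolic solution, $t_\mu D_\lambda=t_\lambda D_\mu$.
\end{lemma}

\begin{proof}
Let $\delta$ be the column vector of cofactors of the last row of $J_\gamma$. It
does not depend on $\gamma$, it is annihilated by the $N-1$ edge rows, and
$D_\gamma=w(G_\gamma)\,\delta$. If $\delta=0$, there is nothing to prove.
Otherwise the edge rows are independent, and the implicit function theorem gives
a curve of solutions through $z$ with velocity $\delta$. Along this curve the
maps \eqref{eq:affine} for $\mu$ and $\lambda$ commute, which means that
\[
    (\hol_\lambda-1)\,t_\mu=(\hol_\mu-1)\,t_\lambda.
\]
Now differentiate at $z$. There $\hol_\gamma$ has value $1$ and derivative
$w(G_\gamma)\,\delta=D_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:parabolic} and \ref{thm:main}]\mbox{}
\Step{1: The identity.}
By Lemma~\ref{lem:cusp},
\[
    |t_\mu|^2\Imag\bigl(\overline{D_\mu}\,D_\lambda\bigr)
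    =|D_\mu|^2\Imag\bigl(\overline{t_\mu}\,t_\lambda\bigr).
\]
Lemma~\ref{lem:sines} allows us to compute $\tau(z)$ with $\beta=\pi f$. We
multiply \eqref{eq:tau-area} by $|t_\mu|^2$ and substitute
$|D_\mu|=2|\zeta|^f|\oneloop(z,\mu)|$ from \eqref{eq:oneloop}. This proves
Theorem~\ref{thm:parabolic}.

\Step{2: The geometric case.}
Let $z$ be geometric. Take $\mu=\gamma$ and choose a dual curve $\lambda$. By
\eqref{eq:length-area}, Theorem~\ref{thm:parabolic} reads
\[
    L(\gamma)^2\,\tau(z)^{-2}=2A\,|\oneloop(z,\gamma)|^2.
\]
This is the formula of Theorem~\ref{thm:main}, provided that $\det S\neq0$.

To check this, let $x\in\RR^{N-1}$ and $g=\sum_kx_kG_{E_k}$.
Lemma~\ref{lem:hermitian} gives $x^\top Sx=\sum_jr_j|w_j(g)|^2$, and all $r_j$
are positive. If the sum vanishes, then
$w_j(g)=(g_j-g_j'')\zeta_j+(g_j'-g_j'')\zeta_j'=0$ for all $j$. As
$\zeta_j/\zeta_j'$ is not real, this forces $g_j=g_j'=g_j''$. So $l_g=0$, and
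$x=0$ by Theorem~\ref{thm:NZ}(ii). Thus $S$ is positive definite.
\end{proof}

\subsection{Example: the figure-eight knot}
We use the two-tetrahedron triangulation from \cite[\S5.3]{HKS}, with the
longitude reversed so that $\iota(\mu,\lambda)=1$. Listing the quads as
$(\square_1,\square_2\,|\,\square_1',\square_2'\,|\,\square_1'',\square_2'')$,
we have
\[
    G_{E_1}=(2,2\,|\,1,1\,|\,0,0),\quad
    G_\mu=(-1,0\,|\,0,0\,|\,0,1),\quad
    G_\lambda=(1,1\,|\,1,-1\,|\,1,-3).
\]
At $z_1=z_2=e^{i\pi/3}$, both tetrahedra have
$(\zeta,\zeta',\zeta'')=(e^{-i\pi/3},e^{i\pi/3},-1)$ and $r=2/\sqrt3$. We find
\[
    J_\mu RJ_\lambda^\dagger=
    \begin{pmatrix}4\sqrt3&4\sqrt3\\-2\sqrt3&-2\sqrt3-2i\end{pmatrix},\qquad
    D_\mu=-\sqrt3\,e^{i\pi/6},\qquad D_\lambda=6\,e^{-i\pi/3}.
\]
The upper left entry is $S=12\cot\frac\pi3$, and $D_\lambda/D_\mu=2\sqrt3\,i$ is
the cusp shape. Formula \eqref{eq:tau-area} gives $\tau^{-2}=3\sqrt3$, in
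agreement with the value $\tau=3^{-3/4}$ in \cite{HKS}.

%==============================================================================
\section{Two consequences of the cofactor formula}\label{sec:consequences}

\subsection{The signature of the Hessian}
Let $N_+$ and $N_-$ be the numbers of tetrahedra with $\Imag z_j>0$ and
$\Imag z_j<0$, respectively. Write $\sig$ for the number of positive eigenvalues
minus the number of negative ones. The integer in the conjectured asymptotics is
\[
    n(z)=N_+-N_-+\sig(-S).
\]

\begin{theorem}
Let $z$ be non-flat, with $\det S\neq0$. Then $D_\mu\neq0$ and
\[
    n(z)=\sgn\Imag(D_\lambda/D_\mu)\in\{+1,-1\}.
\]
If $z$ is a boundary-parabolic solution and $(t_\mu,t_\lambda)\neq(0,0)$, then
$t_\mu\neq0$ and $n(z)=\sgn\Imag(t_\lambda/t_\mu)$.
\end{theorem}

\begin{proof}
By \eqref{eq:cofactor}, $D_\mu\neq0$. By Sylvester's law of inertia, the
Hermitian matrix $K=J_\mu RJ_\mu^\dagger$ therefore has signature
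$\sig R=N_+-N_-$. Its upper left block is $S$, and the Schur complement of this
block is the number
\[
    \frac{\det K}{\det S}
    =\frac{2|D_\mu|^2}{\Imag(\overline{D_\mu}\,D_\lambda)}
    =\frac{2}{\Imag(D_\lambda/D_\mu)}.
\]
Hence $N_+-N_-=\sig S+\sgn\Imag(D_\lambda/D_\mu)$. The last assertion follows
from Lemma~\ref{lem:cusp}.
\end{proof}

The ratio $t_\lambda/t_\mu$ is the cusp shape of the representation defined by
$z$. In the boundary-parabolic case of the theorem, $n(z)$ thus depends only on
the conjugacy class of that representation.

\subsection{\texorpdfstring{Behaviour of $\tau$ under Pachner moves}{Behaviour of tau under Pachner moves}}
Suppose that $\triang_3$ is obtained from $\triang_2$ by a 2--3 move. Label the
tetrahedra of the bipyramid by $0,4$ in $\triang_2$ and by $1,2,3$ in
$\triang_3$, with the shapes $z_1,z_2,z_3$ on the new edge. Shapes on the two
sides are related by a \emph{shaped move} if they agree outside the bipyramid,
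$z_1z_2z_3=1$, and
\begin{equation}\label{eq:move}
\begin{aligned}
    z_0&=z_1''z_3', &\qquad z_0'&=z_2'z_3'', &\qquad z_0''&=z_1'z_2'',\\
    z_4&=z_1''z_2', & z_4'&=z_2''z_3', & z_4''&=z_1'z_3''.
\end{aligned}
\end{equation}
When $z_1z_2z_3=1$, the first column of \eqref{eq:move} implies the other two.
The additive version of \eqref{eq:move} sends a generalised angle structure
$\beta^{(3)}$ on $\triang_3$ to a structure $\beta^{(2)}$ on $\triang_2$ with
the same peripheral angle-holonomies.

\begin{theorem}[{\cite[Theorems~1.2 and~6.3]{HKS}}]
If non-flat solutions $z^{(2)}$ and $z^{(3)}$ are related by a shaped move, then
$\tau(z^{(2)},\beta^{(2)})=\tau(z^{(3)},\beta^{(3)})$. In particular,
$\tau(z^{(2)})=\tau(z^{(3)})$ for boundary-parabolic solutions.
\end{theorem}

Formula \eqref{eq:tau-area} reduces this to a calculation of the kind used for
the 1-loop invariant in \cite[\S3]{DG}, which we carry out in full.

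\begin{proof}
We pass to the variables $Z_j=\log z_j$, so that $D_\gamma$ is replaced by
$\widetilde D_\gamma=D_\gamma\prod_jz_j$. Put $x=\log|z|$, $b=\beta/\pi$ and
$m_j=b_j''x_j'-b_j'x_j''$. The moduli of $z_j\zeta_j$, $z_j\zeta_j'$ and
$z_j\zeta_j''$ are $1$, $|z_j''|^{-1}$ and $|z_j'|$. So \eqref{eq:tau-area}
becomes
\begin{equation}\label{eq:tau-log}
    2\,\tau(z,\beta)^{-2}=
    \Bigl|\Imag\bigl(\overline{\widetilde D_\mu}\,\widetilde D_\lambda\bigr)\Bigr|
    \exp\Bigl(-2\sum_jm_j\Bigr).
\end{equation}
We omit the same old edge in both triangulations.

\Step{1: The determinants.}
Regard $Z_0=\log(z_1''z_3')$, $Z_4=\log(z_1''z_2')$ and $X=Z_1+Z_2+Z_3$ as
functions of $Z_1,Z_2,Z_3$. At points where $z_1z_2z_3=1$, their Jacobian
determinant is
\[
    \det\begin{pmatrix}-z_1'&0&z_3z_3'\\-z_1'&z_2z_2'&0\\1&1&1\end{pmatrix}
    =z_1'z_2'z_3'\,(z_1z_2z_3+z_2z_3-z_2-z_3)=z_1'.
\]
So we may use them as local coordinates. The row of the new edge is then $dX$.

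The move changes the triangulation of $\partial M$ only inside five discs. We
carry a normal curve across the move by keeping the points where it enters and
leaves each disc. The contribution of such an arc to the holonomy is the ratio
of the developed sides through which it leaves and enters. When $z_1z_2z_3=1$,
both triangulations of the disc develop its boundary to the same polygon. Hence
$\hol_c$ is the same for both triangulations on this hypersurface, whenever $c$
is a peripheral curve or an old edge (viewed as a small loop). The corresponding
rows therefore agree modulo $dX$, and
\[
    \widetilde D^{(3)}_\gamma=\pm z_1'\,\widetilde D^{(2)}_\gamma
    \qquad(\gamma=\mu,\lambda).
\]

\Step{2: The exponents.}
Both $x$ and $b$ satisfy the additive version of \eqref{eq:move}, so
\begin{align*}
    m_0+m_4
    &=(b_1'+b_2'')(x_2'+x_3'')-(b_2'+b_3'')(x_1'+x_2'')\\
    &\qquad+(b_1'+b_3'')(x_2''+x_3')-(b_2''+b_3')(x_1'+x_3'')\\
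    &=m_2+m_3-b_1'(x_2+x_3)-x_1'(2-b_2-b_3).
\end{align*}
The equations at the new edge are $x_1+x_2+x_3=0$ and $b_1+b_2+b_3=2$. They turn
the last two terms into $b_1'x_1-b_1x_1'=m_1-x_1'$. Thus
$m_1+m_2+m_3=m_0+m_4+\log|z_1'|$.

The move therefore multiplies the first factor on the right of
\eqref{eq:tau-log} by $|z_1'|^2$ and the second by $|z_1'|^{-2}$.
\end{proof}

%==============================================================================
\end{document}
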